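# Extremal orderings of matter for neutrino oscillations

Claude

*Autonomous unpublished manuscript*

We determine how large and how small the two-family conversion probability can be made by reordering a given stock of matter. At any energy and thickness, the extremes are reached by profiles with finitely many pieces, and these pieces are linear when the stock is that of a linear profile. Outside the resonance region the extremal profiles are periodic folds, which gives exact and attainable bounds. For a range of thicknesses that we show cannot be enlarged, conversion is greatest for a single symmetric valley and least for a single symmetric peak, unless it can be extinguished altogether. At high energy we obtain both bounds in closed form for any column density.

## I. Conversion probability for rearranged matter

The flavor content of a neutrino beam depends on the order in which it meets the matter in its path. Fishbane and Kaus [1] exhibited this by computing the high energy amplitude for a linear profile and for two others with the same thickness and column density. Here we treat all orderings of an arbitrary material at once. The exact results are Eqs. (1.11), (2.5) and (3.3), and their high energy form is Eq. (4.3).

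With two families, the amplitude matrix in a matter potential $V=\sqrt2G_FN_e$ obeys [2]

$$i\frac{dA}{ds}=\frac12\left[\sigma_x+\kappa(s)\sigma_z\right]A,\qquad A(0)=1,\qquad 0\le s\le L. \tag{1.1}$$

For a medium of thickness $X$ we have set

$$s=\frac{\Delta m^2\sin2\theta}{2E}\,x,\qquad L=\frac{\Delta m^2\sin2\theta}{2E}\,X,\qquad \kappa=\frac{2EV/\Delta m^2-\cos2\theta}{\sin2\theta}. \tag{1.2}$$

The conversion probability is $P=|A_{12}(L)|^2$. The mixing in matter is $\sin^22\theta_m=1/(1+\kappa^2)$, so the resonance region is $|\kappa|<1$. Neither $L$ nor the total phase $\Phi=\int_0^L\kappa\,ds$ depends on the order of the material.

Conjugation by $\sigma_x$ shows that $P$ is unchanged under $\kappa\to-\kappa$. When $\kappa$ has a single sign we therefore take it positive. We call matter with large $\kappa$ "dense." This is literally correct for neutrinos above resonance and for antineutrinos. For neutrinos below resonance, "dense" and "light" must be interchanged.

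***Orderings and mixtures.*** We specify the material by its *ramp* $r(s)$, the bounded nonincreasing profile obtained by sorting it. An *ordering* is any profile with the same distribution of values as $r$. Statements about profiles are meant almost everywhere.

Ever finer interleaving of layers produces mixtures, so we work with the set $K$ of weak limits of orderings. It is known [3] that $K$ is convex and weakly compact, and that it consists of the profiles of total phase $\Phi$ for which

$$\int_\Sigma\kappa\,ds\le R(|\Sigma|),\qquad R(s)\equiv\int_0^sr(s')\,ds', \tag{1.3}$$

for every measurable set $\Sigma$, of length $|\Sigma|$. In particular $K$ contains the uniform profile $\bar\kappa=\Phi/L$.

If profiles in $K$ converge weakly, their amplitudes converge uniformly. Indeed the amplitudes have uniformly bounded derivatives, and any uniform limit satisfies the integral form of Eq. (1.1). Hence the values of $P$ on $K$ fill a closed interval $[P_{\min},P_{\max}]$, whose ends are the infimum and supremum over true orderings.

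***Variation of the probability.*** Under Eq. (1.1) a polarization vector $\vec M=(u,v,z)$ precesses about $(1,0,\kappa)$:

$$u'=-\kappa v,\qquad v'=\kappa u-z,\qquad z'=v. \tag{1.4}$$

Let $\vec S$ and $\vec Q$ be the solutions with $\vec S(0)=\hat z$ and $\vec Q(L)=\hat z$. Then $P=(1-\vec Q\cdot\vec S)/2$. A change $\delta\kappa$ over $ds$ adds $\delta\kappa\,\hat z\times\vec S\,ds$ to $\vec S$, so that

$$\delta P=\frac12\int_0^LG_z\,\delta\kappa\,ds,\qquad \vec G\equiv\vec Q\times\vec S. \tag{1.5}$$

This is the usual adjoint construction of optimal control [4]. The vector $\vec G$ also solves Eq. (1.4). Its $z$ component vanishes at both ends, and $|\vec G|^2=4P(1-P)$.

We call $\kappa\in K$ *stationary* if Eq. (1.4) has a unit solution for which

$$z(0)=z(L)=0,\qquad \int z\kappa\,ds\ge\int z\tilde\kappa\,ds\quad\text{for all }\tilde\kappa\in K. \tag{1.6}$$

Because $K$ is convex, any extremal profile with $0<P<1$ is stationary. We take $\vec M=\vec G/|\vec G|$ at a maximum and $\vec M=-\vec G/|\vec G|$ at a minimum.

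***Complete conversion or extinction.*** When $P$ is 0 or 1 the vector $\vec G$ vanishes. To cover this case, consider the partly homogenized material

$$r_t=\bar\kappa+t(r-\bar\kappa),\qquad 0\le t\le1. \tag{1.7}$$

Its set of profiles $K_t=\bar\kappa+t(K-\bar\kappa)$ lies in $K$, and the extremes of $P$ on $K_t$ are continuous in $t$.

Suppose $P_{\max}=1$, and let $t_0$ be the least $t$ for which this value is reached on $K_t$. If $t_0=0$, the uniform profile reaches it. Otherwise the maximizers for $t$ just below $t_0$ are stationary in $K_t$. As $t\to t_0$ a subsequence of them converges weakly, with the unit vectors $\vec M$ converging uniformly, and Eq. (1.6) passes to the limit. Thus $P=1$ is reached by a stationary profile of $K_{t_0}$. The same argument applies when $P_{\min}=0$. It is therefore enough to classify stationary profiles.

***A first integral.*** Let $\kappa$ be stationary, and let $J=[z_-,z_+]$ be the range of $z$. If $z\equiv0$, Eq. (1.4) forces the uniform profile $\kappa\equiv0$, so we may assume $z_-<z_+$.

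Let $m(y)$ be the length of the set where $z>y$. For any $\tilde\kappa\in K$,

$$\int z\tilde\kappa\,ds=z_-\Phi+\int_Jdy\int_{z>y}\tilde\kappa\,ds\le z_-\Phi+\int_JR(m(y))\,dy.$$

Equality holds when the material is laid down in the order of $z$, densest where $z$ is largest. By Eq. (1.6) it then holds for $\kappa$. Hence $\int_{z>y}\kappa\,ds=R(m(y))$ for almost every $y$, and for all $y$ by right continuity.

Now apply Eq. (1.3) to the set $z>y$ with an arbitrary part removed or added. We find that $\kappa\ge r(m(y))$ on this set and $\kappa\le r(m(y))$ off it. In terms of the nondecreasing function $F(y)=r(m(y))$,

$$F(z-0)\le\kappa\le F(z+0). \tag{1.8}$$

The function $F$ has at most countably many jumps, and $z'=0$ almost everywhere on any level set of $z$. Thus $u'=-F(z)z'$, and Eq. (1.4) integrates:

$$u=g(z)\equiv u(0)-\int_0^zF(y)\,dy,\qquad z'^2=h(z)\equiv1-z^2-g(z)^2. \tag{1.9}$$

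The function $g$ is concave, and $h\ge0$ on $J$.

***Plateaus.*** Call $c\in J$ a *plateau level* if it is a zero of $h$ interior to $J$, or if $z=c$ on a set of positive length. We claim that at such a level

$$h(c)=0,\qquad g(c)>0,\qquad c=k\,g(c)\quad\text{for some }k\in[F(c-0),F(c+0)]. \tag{1.10}$$

In the first case $h$ has a minimum at $c$. Its one-sided derivatives $2[g(c)F(c\pm0)-c]$ then bracket zero, which gives $k$. In the second case $v=v'=0$ almost everywhere on the set, and Eqs. (1.4) and (1.8) give $k=\kappa$.

We cannot have $g(c)=0$, since then $c=0$ and $h(c)=1$. Suppose $g(c)<0$. Concavity gives $g(y)\le g(c)-k(y-c)$, and multiplication by $g(c)$ gives

$$g(c)g(y)+cy\ge1.$$

For $y\in J$ the points $(y,g(y))$ lie in the unit disk, so this forces $y=c$, contrary to $z_-<z_+$. This proves Eq. (1.10).

Between two plateau levels $c_1<c_2$, the graph of $g$ lies above its chord, which is positive and has both ends on the unit circle. The slope $\mu$ of the chord satisfies $|\mu|\le\sup|r|$. Hence

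$$h(y)\le(1+\mu^2)(y-c_1)(c_2-y),$$

and $z$ needs a distance of at least $\pi/\sqrt{1+\mu^2}$ to pass from $c_1$ to $c_2$. There are therefore only finitely many plateau levels.

***Form of the extremal profiles.*** Cut $J$ into finitely many bands, at 0 and at the zeros of $h$. Inside a band $z'=\pm\sqrt h$ does not vanish. Each visit to the band is thus a complete crossing, and always takes the same distance $\int dy/\sqrt h$. The number $n$ of crossings is finite.

Within the band $m'(y)=-n/\sqrt{h(y)}$, so along each crossing $m(z(s))$ is linear in $s$ with slope $\mp n$. Between crossings $z$ can only rest at a plateau level, where $\kappa=c/g(c)$. By Eq. (1.8), a stationary profile therefore consists of finitely many pieces, on each of which

$$\kappa=\text{const}\qquad\text{or}\qquad\kappa(s)=r(\text{const}\pm ns),\quad n\text{ a positive integer}. \tag{1.11}$$

*At any energy and thickness, every extremal profile with $0<P<1$ has the form (1.11). An extreme value 0 or 1 is reached by a profile of the same form built from some $r_t$.* In particular, for the material of a linear profile, both extremes over all orderings and mixtures are reached by piecewise linear profiles.

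## II. Folded density profiles

We now specify the pieces completely, under either of the conditions

$$\text{(a)}\quad\inf r\ge1,\ \ L\text{ arbitrary};\qquad\qquad\text{(b)}\quad\inf r>0,\ \ L\le\pi. \tag{2.1}$$

Condition (a) says that the medium lies to one side of the resonance region. It includes the high energy regime of Ref. [1], and it holds for antineutrinos at all energies if $\theta\le\pi/8$. Condition (b) lets the medium come arbitrarily close to resonance. When neither holds we have only Eq. (1.11), with no explicit bound on the number of pieces.

Much is known about $P$ for a *prescribed* profile. The linear case is exactly solvable [5], and there are accurate approximations for arbitrary profiles at high energy [6] and more generally away from resonance [7]. Periodic media are known to enhance conversion parametrically [8]. Conditions for maxima have been found for given sequences of uniform layers [9], and were extended to nonuniform layers through the collinearity condition of Akhmedov, Maltoni and Smirnov [10], which holds the probabilities in the individual layers fixed. Lunardini and Smirnov [11] proposed a minimum column density for strong conversion and checked it on several profiles. Selected arrangements with the same mean density have recently been compared numerically [12]. To our knowledge, the extremes over all orderings have not been found before.

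The closest mathematical precedent is the work of Beesack and Schwarz [13], in which symmetric and periodic rearrangements of a string's density give its extreme frequencies. Essén and Karaa [14] studied related initial value problems. Equation (1.4) is also the Frenet system of a spherical arc of curvature $\kappa$, whose ends are a distance $2\arcsin\sqrt P$ apart. Theorems of Schur type [15] compare such distances when one curvature exceeds the other pointwise, which never happens for two distinct orderings.

***Absence of plateaus.*** Under Eq. (2.1), $g$ is strictly decreasing. We claim that

$$c\,g(c)\le0\quad\text{at every zero }c\text{ of }h\text{ in }J. \tag{2.2}$$

Suppose that $c$ and $g(c)$ are both positive. The case in which both are negative is the same with signs reversed.

In case (a), $g(0)\ge g(c)+c>1$, because $g(c)^2+c^2=1$. This is impossible for a unit vector.

In case (b), $g(y)>g(c)$ for $0\le y<c$, so $h(y)<c^2-y^2$ there. Then $z$ needs a distance greater than $\pi/2$ to rise from 0 to $c$, and as much to return. This contradicts $L\le\pi$.

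A plateau level would have $c\,g(c)=k\,g(c)^2>0$, so there are none.

***Crests and troughs.*** It follows that $z$ never rests, and turns only at the ends of $J$. Its graph consists of $q$ identical excursions above zero and $p$ identical excursions below. With $\ell=m(0)$, the profile on an excursion centered at $s_0$ is

$$\begin{aligned}\text{crest }(z>0):&\quad\kappa=r\big(2q|s-s_0|\big),&&|s-s_0|\le\ell/2q,\\ \text{trough }(z<0):&\quad\kappa=r\big(L-2p|s-s_0|\big),&&|s-s_0|\le(L-\ell)/2p.\end{aligned} \tag{2.3}$$

If both kinds occur, then $h(0)>0$ and they alternate. If only one kind occurs, we regard the other as having zero thickness and set $p=q$.

We call such a profile a *fold*. The ramp is cut at the single point $\ell$. The dense part is shared equally among $q$ symmetric crests, the light part among $p$ symmetric troughs, and these are placed alternately.

The number of crests and troughs is bounded. Between the centers of two successive crests, or two successive troughs, $\vec M$ passes twice between the unit vectors $(g(z_\pm),0,z_\pm)$. We have $z_-\le0\le z_+$ and $g(z_+)\le0\le g(z_-)$. The latter follows from Eq. (2.2), or from the monotonicity of $g$ at an end of $J$ that equals zero. The two vectors are therefore at least $\pi/2$ apart. Since $|\vec M'|\le\sqrt{1+\kappa^2}$,

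$$|p-q|\le1,\qquad1\le p,q\le1+\frac W\pi,\qquad W\equiv\int_0^L\sqrt{1+r^2}\,ds. \tag{2.4}$$

Here $W$ is the total oscillation phase in matter. By convexity it does not increase when $r$ is replaced by $r_t$.

Let $P_{pq}(\ell,t)$ be the probability for the fold built from $r_t$. Every such fold belongs to $K$, so we have shown that under Eq. (2.1)

$$\boxed{P_{\max}=\max_{p,q,\ell,t}P_{pq}(\ell,t),\qquad P_{\min}=\min_{p,q,\ell,t}P_{pq}(\ell,t),} \tag{2.5}$$

with $p$ and $q$ in the finite range (2.4). *If the extreme value is neither 0 nor 1, we may set $t=1$, and every extremal profile is a fold.* The search over all orderings then reduces to a search over the one continuous variable $\ell$.

***Amplitude for a fold.*** Reversing a profile transposes its amplitude [1]. Let $A_c$ and $A_d$ be the amplitudes for the descending halves of a crest and a trough. A full crest and a full trough then give $C=A_cA_c^{\mathsf T}$ and $D=A_d^{\mathsf T}A_d$.

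For $p=q+1$, $p=q$ and $p=q-1$, the fold has amplitude $(DC)^qD$, $(DC)^q$ and $C(DC)^p$ respectively. When $p=q$, the other alternation is the reverse profile and has the same probability. As in any periodic medium [8],

$$(DC)^n=\frac{DC\,\sin n\psi-\sin(n-1)\psi}{\sin\psi},\qquad2\cos\psi=\operatorname{tr}DC. \tag{2.6}$$

For a linear ramp, $A_c$ and $A_d$ follow from the known solution [5]. On a piece where $\kappa=\gamma\tau$, with $\tau=s+\text{const}$, the amplitude from $\tau_1$ to $\tau_2$ is $Z(\tau_2)Z(\tau_1)^\dagger$. Here $Z$ is the SU(2) matrix with first column

$$Z_{11}=e^{-\zeta/2}\,{}_1F_1\!\left(\frac i{8\gamma};\frac12;\zeta\right),\qquad Z_{21}=-\frac{i\tau}2e^{-\zeta/2}\,{}_1F_1\!\left(1+\frac i{8\gamma};\frac32;\zeta\right),\qquad\zeta=\frac{i\gamma\tau^2}2. \tag{2.7}$$

## III. The valley and the peak

The simplest folds are the symmetric valley and the symmetric peak,

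$$\kappa_\vee(s)=r\big(L-|2s-L|\big),\qquad\kappa_\wedge(s)=r\big(|2s-L|\big). \tag{3.1}$$

No others are needed when

$$\inf r>0,\qquad L\le\pi,\qquad\Phi\le\pi+\sqrt{\pi^2-L^2}. \tag{3.2}$$

Let $(\alpha,\beta)$ be the first row of the amplitude for the compressed ramp $r(2s)$, $0\le s\le L/2$. By the transposition rule, the valley has $A_{12}=-ia_\vee$ with $a_\vee=-2\operatorname{Im}(\alpha\beta)$. The peak has $A_{12}=-ia_\wedge$ with $a_\wedge=2\operatorname{Im}(\alpha\beta^*)$. We shall show that in the region (3.2)

$$\boxed{P_{\max}=a_\vee^2,\qquad P_{\min}=\big[\max(a_\wedge,0)\big]^2,} \tag{3.3}$$

and that the valley is the only maximizer.

***The phase needed for a swing.*** Take any profile in $K$ and any unit solution of Eq. (1.4). Call a closed interval a *swing* if $v$ vanishes at its two ends and nowhere inside, and $z$ vanishes somewhere on it. We claim that a swing of length $\lambda\le\pi/2$ carries a phase

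$$\int\kappa\,ds>\frac\pi2+\sqrt{\frac{\pi^2}4-\lambda^2}. \tag{3.4}$$

Changing the sign of $\vec M$ if necessary, we take $v>0$ inside. Then $z$ strictly increases and $u$ strictly decreases. Write

$$\vec M=(\cos\xi\cos\chi,\ \cos\xi\sin\chi,\ \sin\xi),\qquad0\le\chi\le\pi.$$

Equation (1.4) becomes

$$\xi'=\sin\chi,\qquad\chi'=\kappa-\tan\xi\cos\chi. \tag{3.5}$$

The poles $\xi=\pm\pi/2$ are not reached, since doing so within a distance $\pi/2$ of $\xi=0$ would require $u\equiv0$.

At the final point, where $z=z_f\ge0$, we must have $u<0$. Otherwise $u>\sqrt{1-z_f^2}$ at all earlier points. That is impossible if $z_f=0$. If $z_f>0$ it gives $z'^2<z_f^2-z^2$, and hence $\lambda>\pi/2$. Likewise $u>0$ at the initial point. Thus $\chi$ runs from 0 to $\pi$, and

$$\int\kappa\,ds=\pi+\int\tan\xi\cos\chi\,ds. \tag{3.6}$$

The last term is an area on the sphere, and we bound it by the device of Schmidt's proof of the isoperimetric inequality [16]. Split the swing at $\xi=0$ into parts of lengths $\lambda_1$ and $\lambda_2$. On a nonempty part let $\tau$ be the largest value of $|\tan\xi|$. The Schwarz inequality gives

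$$\frac{|\tan\xi\cos\chi|}\tau+\sin\chi\sqrt{1-\frac{\tan^2\xi}{\tau^2}}\le1. \tag{3.7}$$

Since $\sin\chi\,ds=d\xi$, the second term integrates to $\pi(\sqrt{1+\tau^2}-1)/2\tau$. Therefore, on part $j$,

$$\int|\tan\xi\cos\chi|\,ds\le\frac\pi2+\lambda_j\tau-\frac\pi2\sqrt{1+\tau^2}\le\frac\pi2-\sqrt{\frac{\pi^2}4-\lambda_j^2},$$

where the last step is again the Schwarz inequality. Equation (3.6) and concavity now yield

$$\int\kappa\,ds\ge\sum_{j=1,2}\sqrt{\frac{\pi^2}4-\lambda_j^2}\ge\frac\pi2+\sqrt{\frac{\pi^2}4-\lambda^2}.$$

The second inequality is strict unless one part is empty. In that case the left side of Eq. (3.7) vanishes at one end of the swing, and the first inequality is strict. This proves Eq. (3.4).

Consequently, in the region (3.2), *no swing has both length at most $L/2$ and phase at most $\Phi/2$.*

A stationary profile with two or more excursions would contain such a swing. It would consist of half a crest and the adjoining half trough, one of which may have zero thickness. So there is just one excursion. The profile is the peak if $z>0$ and the valley if $z<0$.

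***Symmetric profiles.*** For a symmetric profile in $K$, let $A_h=A(L/2)$, and let $O$ be the corresponding rotation of $\vec M$. Using $A_h^{\mathsf T}=\sigma_yA_h^\dagger\sigma_y$, we find

$$A(L)=A_h^{\mathsf T}A_h=O_{yy}-i(a\sigma_x+b\sigma_z),\qquad a=-O_{yz},\qquad b=O_{yx}, \tag{3.8}$$

and $P=a^2$.

The number $b$ is $v(L/2)$ for the solution that starts at $\hat x$. For this solution $v$ is initially positive. If it returned to zero by $s=L/2$, we would have a forbidden swing. Hence $b>0$.

Equation (3.8) also gives $Q_x(0)=2ab$, so that

$$G_z'(0)=G_y(0)=-2ab. \tag{3.9}$$

***The maximum.*** The uniform profile has $P>0$, because $0<\sqrt{L^2+\Phi^2}<2\pi$. Also $P<1$ throughout $K$. Indeed, by Eq. (3.5), $\vec S$ could pass from pole to pole within $L\le\pi$ only if $S_x\equiv0$, contrary to $S_x'=-\kappa S_y$. A maximizer is therefore stationary, hence symmetric, and has $a\ne0$.

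Suppose that $a<0$, and move the initial slice $[0,s]$ to the far end of the medium. The new amplitude is $A(s)A(L)A(s)^\dagger$. Its vector part $\vec n(s)$ solves Eq. (1.4) with $\vec n(0)=(a,0,b)$, and its conversion probability is $a^2+b^2-n_z^2$. For small $s$,

$$n_z(0)=b>0,\qquad n_z'(0)=0,\qquad n_z''=\kappa n_x-n_z<0.$$

The move therefore increases $P$, a contradiction.

So $a>0$, and Eq. (3.9) shows that $z$ starts out negative. The maximizer is the valley, and $a_\vee>0$.

***The minimum.*** If $P_{\min}>0$, a minimizer is stationary with $\vec M=-\vec G/|\vec G|$, and $z'(0)$ has the sign of $a$. Negative $a$ would make it the valley, contrary to $a_\vee>0$. The minimizer is thus the peak, and $a_\wedge>0$.

It remains to show that $P_{\min}=0$ implies $a_\wedge\le0$. By Section I, the value zero is then reached by a stationary profile of some $K_t$. This profile is symmetric, because $r_t$ also obeys Eq. (3.2). The minimum of $a$ over the symmetric members of $K$ is therefore at most zero.

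At a profile that attains this minimum, let $\vec Y$ solve Eq. (1.4) with $\vec Y(L/2)=\hat y$, and put $(u,v,z)=\vec S\times\vec Y$. This solution has length $\sqrt{1-a^2}>0$, and $z(0)=v(L/2)=0$. Reflection about the midpoint then gives $z(L-s)=z(s)$.

Since $a=-S_y(L/2)$, a symmetric variation gives $\delta a=-\frac12\int_0^Lz\,\delta\kappa\,ds$. Thus Eq. (1.6) holds for symmetric $\tilde\kappa$. It then holds for every $\tilde\kappa\in K$, as we see by averaging $\tilde\kappa$ with its reverse. The profile is stationary and has $a\le0$, so it is the peak. This completes the proof of Eq. (3.3).

***The region cannot be enlarged.*** Take a uniform slab with $\kappa=\kappa_0>0$ and thickness $L$, together with a very thin dense sheet of phase $\eta$. The valley splits the sheet between the two ends, where it has no effect on $P$. With $\omega=\sqrt{1+\kappa_0^2}$, the slab produces

$$S_x=\frac{\kappa_0}{\omega^2}(1-\cos\omega L),\qquad S_y=-\frac{\sin\omega L}\omega.$$

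Now place the sheet at a small distance $\epsilon$ before the exit. It rotates $\vec S$ about $\hat z$ by $\eta$. Since $dP/ds=-S_y/2$,

$$P-P_\vee=\frac\epsilon2\left[S_y(1-\cos\eta)-S_x\sin\eta\right]+O(\epsilon^2). \tag{3.10}$$

This is positive in each of the following cases.

- For $L<\pi$, choose $\omega L=\pi$ and $\pi<\eta<2\pi$. Then $\Phi=\eta+\sqrt{\pi^2-L^2}$.
- For $L=\pi$, choose $\eta=\pi$ and any small $\kappa_0$. Then $\Phi=\pi(1+\kappa_0)$.
- For $\pi<L<2\pi$, choose any small $\eta$, and then $\kappa_0$ small enough. Here $\Phi$ is arbitrarily small.

The strict inequality persists for a sheet of small finite thickness. Thus, arbitrarily close to the limits on $L$ and $\Phi$ in Eq. (3.2), there are materials for which the valley is not the best ordering.

## IV. High energy limit and comparison of profiles

At high energy $L$ is small while $\Phi$ is arbitrary, and the best fold can be identified explicitly. In terms of the accumulated phase $\varphi(s)=\int_0^s\kappa\,ds'$,

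$$\left|\sqrt P-\frac L2|f|\right|\le\frac{L^3}{48},\qquad f\equiv\frac1L\int_0^Le^{i\varphi(s)}ds. \tag{4.1}$$

First order formulas of this type are familiar [6]. To obtain the error bound, iterate Eq. (1.1) three times with $\sigma_x/2$ as the perturbation. The second order term is diagonal, and unitarity bounds the remainder by $(L/2)^3/3!$. The bound is the same for every ordering, so it applies to the extremes as well.

***Extremes for any column density.*** For $\kappa>0$ we may use $\varphi$ as the coordinate, so that $Lf=\int_0^\Phi\rho\,e^{i\varphi}d\varphi$ with $\rho=1/\kappa$. A slice keeps both its thickness and its phase when it is moved. The orderings are therefore exactly the rearrangements of $\rho$ on $[0,\Phi]$, and $f$ is linear in $\rho$.

Write $\Phi=2\pi n+\eta$, with $n$ an integer and $0<\eta\le2\pi$. We have

$$L|f|=\max_{\varphi_0}\int_0^\Phi\rho\cos(\varphi-\varphi_0)\,d\varphi.$$

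For $0\le\vartheta\le\pi$, the set on which $\cos(\varphi-\varphi_0)>\cos\vartheta$ has length at most $y=2n\vartheta+\min(2\vartheta,\eta)$. Equality holds for all $\vartheta$ at once when $\varphi_0=\eta/2$. The decreasing rearrangement of the cosine is thus at most $\cos\vartheta(y)$, where

$$\vartheta(y)=\max\left\{\frac y{2n+2},\ \frac{y-\eta}{2n}\right\}, \tag{4.2}$$

and the second entry is omitted for $n=0$.

The integral of a product of two rearranged functions is greatest when they are similarly ordered, and least when they are oppositely ordered [17]. The first statement bounds $|f|$ from above. The second, with $\varphi_0=\eta/2$, bounds it from below.

Both extremal arrangements of $\rho$ are symmetric about $\Phi/2$, and for symmetric profiles $fe^{-i\eta/2}$ is real. Hence the upper bound is reached, and so is the lower one if it is nonnegative. If it is negative, this real amplitude passes through zero on the segment in $K$ that joins the two arrangements. The result is

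$$\boxed{|f|_{\max}=\frac1L\int_0^L\cos\vartheta\big(\Phi-R(s)\big)\,ds,\qquad|f|_{\min}=\max\left\{0,\ \frac1L\int_0^L\cos\vartheta\big(R(s)\big)\,ds\right\}.} \tag{4.3}$$

The maximizing fold has $n+1$ troughs, each of phase $\eta$, separated by $n$ crests, each of phase $2\pi-\eta$. When $|f|_{\min}>0$, the minimizing fold has crests and troughs interchanged.

***Linear material.*** Finally, take the material of Ref. [1], with $V$ distributed uniformly between 0 and $V'X$, and let $E\to\infty$. Then $\Phi=V'X^2/2$ and $R=\Phi(1-w^2)$, where $w=1-s/L$. For $\Phi\le2\pi$, Eq. (4.3) becomes

$$|f|_{\max}=\int_0^1\cos\frac{\Phi w^2}2\,dw,\qquad|f|_{\min}=\max\left\{0,\ \int_0^1\cos\frac{\Phi(1-w^2)}2\,dw\right\}. \tag{4.4}$$

The last integral is the Lommel function amplitude found in Ref. [1] for the peaked profile. We now see that, as long as it is positive, it is the absolute minimum over all orderings and mixtures.

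For small $\Phi$ we can set the maximum beside the three cases computed there:

$$\frac P{(L/2)^2}\cong\begin{cases}1-\Phi^2/20&\text{valley (the maximum)}\\1-\Phi^2/12&\text{uniform}\\1-4\Phi^2/45&\text{monotone linear}\\1-2\Phi^2/15&\text{peak (the minimum).}\end{cases} \tag{4.5}$$

The contrast is much greater for a thick medium. As $\Phi\to\infty$, the three profiles of Ref. [1] all have $|f|^2=O(1/\Phi)$. For the best fold, on the other hand, $\vartheta(\Phi w^2)\to\pi w^2$, and

$$|f|^2_{\max}\to\left[\int_0^1\cos\pi w^2\,dw\right]^2\approx0.14. \tag{4.6}$$

Properly ordered, an arbitrarily large column of this material still allows about one seventh of the vacuum conversion probability.
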